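# The Exact Rate of Steepest Descent in $\ell_p$ and Schatten Norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steepest descent (SD) for smooth convex functions in a non-Euclidean norm, a family that contains sign descent, spectral descent and greedy coordinate descent. The standard $O(1/T)$ guarantee depends on the radius of the initial level set, which can be infinite. We determine the rate in terms of the distance $R$ from the starting point to a solution. In the $\ell_p$ and Schatten-$p$ norms, the best rate of SD with step sizes $O(1/L)$ is
$$\Theta\Big(LR^2\,T^{-1/(1+2M_p^2)}\Big),\qquad M_p=\max_{0\le s\le1}\frac{|s^{p-1}-s|}{1+s^p},\qquad M_1=M_\infty=1 .$$
This is $1/T$ only for $p=2$. It is $T^{-4/5}$ for $p=4$, and $T^{-1/3}$ for sign and spectral descent. The rate is attained by a linear warm-up of the integral step size from the theory of generalized smoothness, and the upper bound extends to $\ell$-smooth functions.

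## 1 Introduction

We consider the problem $\min_{x\in\mathbb E}f(x)$, where $f$ is convex and $\mathbb E$ is a finite-dimensional space with a norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. We look for an $\varepsilon$-solution, that is, a point with $f(x)-f^*\le\varepsilon$. The method is steepest descent:
$$x_{t+1}=x_t-\gamma_t\|\nabla f(x_t)\|_*\,d_t,\qquad d_t\in\arg\max_{\|d\|\le1}\langle\nabla f(x_t),d\rangle. \tag{1}$$
The $\ell_2$, $\ell_1$ and $\ell_\infty$ norms give gradient descent, greedy coordinate descent and sign descent. The spectral norm gives spectral descent, the update behind the Muon optimizer (Carlson et al., 2015; Bernstein & Newhouse, 2024).

Let $x_*$ be a minimizer, $R:=\|x_0-x_*\|$ and $\Delta:=f(x_0)-f^*$. For $L$-smooth $f$, gradient descent needs $O(LR^2/\varepsilon)$ iterations, and the proof uses the fact that the distance to $x_*$ never grows. That fact fails in other norms. To our knowledge, the following question has been open for every $p\neq2$:

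> How many iterations does SD need in the $\ell_p$ norm, as a function of $L$, $R$ and $\varepsilon$?

**Table 1.** Dimension-free iteration bounds for SD on convex functions. Here $\bar R$ is the radius of the initial level set and $S_p$ is the Schatten-$p$ norm.

| Setting | Bound | References |
|---|---|---|
| any norm, in terms of $\bar R$ | $O(L\bar R^2/\varepsilon)$ | Kelner et al. (2014) |
| any norm, in terms of $R$ | $\varepsilon^{-5}$, and $\varepsilon^{-3-o(1)}$ with damping | arguments of Mukherjee et al. (2013), Temlyakov (2014) |
| $\ell_p$, $S_p$, $\ell$-smooth | $O\big(\frac{\ell(2\Delta/R)R^2}{\varepsilon}(\frac\Delta\varepsilon)^{2M_p^2}\big)$ | Theorem 5.2 (**new**) |
| $\ell_p$, $S_p$, all step sizes $O(1/L)$ | $\Omega\big(\frac{LR^2}{\varepsilon}(\frac\Delta\varepsilon)^{2M_p^2}\big)$ | Theorem 6.1 (**new**) |

### 1.1 Related work

**Level-set bounds.** The usual analysis of (1) replaces $R$ by $\bar R=\sup\{\|x-x_*\|:f(x)\le f(x_0)\}$ (Nesterov, 2012; Kelner et al., 2014). Ohta & Sturm (2012) showed that gradient flows of convex functions need not contract in non-Euclidean norms. Recently, Richtárik & Qian (2026) showed that a ball-constrained gradient step can move away from the solution by its full length, and they control the distance by other means.

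**Greedy expansions and boosting.** One can bound the growth of the distance by the decrease of the objective. This idea appears in DeVore & Temlyakov (1996) for matching pursuit, in Mukherjee et al. (2013) for AdaBoost, and in Temlyakov (2014) for convex functions on Banach spaces. We borrow it. These arguments use only the triangle inequality, so they give the same exponent in every norm: $5$ for the full step, and values approaching $3$ for damped steps. Klusowski & Siegel (2023) found the sharp exponent of matching pursuit, where the objective is a fixed quadratic and the dictionary is adversarial. In our problem the norm is fixed and the objective is adversarial. We know of no earlier lower bound of order above $1/\varepsilon$ for it.

**$\ell$-smoothness.** The condition $\|\nabla^2f\|\le\ell(\|\nabla f\|)$ was introduced by Li et al. (2023), following Zhang et al. (2020). Tyurin (2025) compared the gradient along a ray with the solution of a scalar differential equation. This gives an integral step size and a generalized co-coercivity inequality, which are the starting point of our upper bounds. His convex theory is Euclidean, as are the results of Vankov et al. (2024) and the oracle bounds of Rudomanov et al. (2026).

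### 1.2 Contributions

- We identify a constant of the norm that limits how fast SD can move away from a solution. In $\ell_p$ and $S_p$ this constant is at most $M_p^2$.
- We prove that the integral step size with linear warm-up needs $O(\varepsilon^{-1-2M_p^2})$ iterations, with no assumption on the level sets. For $1<p\le2$ and $L$-smooth functions, the constant step $(p-1)/L$ does the same.
- We prove a matching lower bound for every $p\ne2$ and every deterministic gradient-based rule with step sizes $O(1/L)$. It is tight in $L$, $R$, $\Delta$ and $\varepsilon$, up to a factor that depends only on $p$ and the step bound. The hard instance has polylogarithmic dimension.

## 2 Motivating Example

Take the $\ell_\infty$ norm, $x_*=0$ and $x=(1,1)$. Suppose that $f(x)-f^*=1$ and $\nabla f(x)=(1,-\zeta)$ with a tiny $\zeta>0$. A sign step of length $\alpha$ leads to $(1-\alpha,1+\alpha)$. The gap shrinks by a factor of about $1-\alpha$, and the distance grows by the factor $1+\alpha$.

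With more coordinates, the second coordinate can now take over the role of the first, and the process repeats. When the gap reaches $\varepsilon$, the distance is about $1/\varepsilon$ and the gradient norm is about $\varepsilon^2$. Halving the gap then takes about $\varepsilon^{-3}$ steps. The rest of the paper makes this heuristic rigorous and finds the exact trade-off for every $p$.

## 3 Assumptions

**Assumption 3.1.** The function $f:\mathbb E\to\mathbb R$ is convex, twice continuously differentiable, and has a minimizer $x_*$. There is a continuous non-decreasing $\ell:[0,\infty)\to(0,\infty)$ such that
$$\|\nabla^2f(x)h\|_*\le\ell(\|\nabla f(x)\|_*)\,\|h\|\qquad\text{for all }x,h.$$
If $\ell\equiv L$, we call $f$ $L$-smooth.

**Assumption 3.2.** The function $\psi(s):=s^2/\ell(2s)$ is non-decreasing.

Assumption 3.2 holds for $\ell(s)=L_0+L_1s^\rho$ with $0\le\rho\le2$.

> **Algorithm 1** (SD with $\ell$-smoothness)
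>
> **Input:** $x_0$, the function $\ell$, damping factors $\nu_t\in(0,1]$.
>
> For $t=0,1,\dots$, make the step (1) with $\gamma_t=\nu_t\,\gamma(\|\nabla f(x_t)\|_*)$, where
> $$\gamma(G):=\int_0^1\frac{dv}{\ell(G+Gv)}.$$

**Notations.** We write $\Delta_t:=f(x_t)-f^*$ and $R_t:=\|x_t-x_*\|$. For $x\ne0$, $J(x):=\{u:\|u\|_*=1,\ \langle u,x\rangle=\|x\|\}$. The norm $S_p$ is the $\ell_p$ norm of the singular values of a real matrix. We write $a\simeq b$ if $a/b$ lies between two positive constants.

## 4 Preliminary Theoretical Properties

The first lemma is a form of the comparison argument of Tyurin (2025, Section 4). It holds in any norm.

**Lemma 4.1.** Let Assumption 3.1 hold and let $G>0$. If $\|\nabla f(x)\|_*\le G$ and $\|y-x\|\le G\gamma(G)$, then
$$f(y)\le f(x)+\langle\nabla f(x),y-x\rangle+\frac{\|y-x\|^2}{2\gamma(G)}.$$

### 4.1 How fast the distance can grow

**Definition 4.2.** A norm has *asymmetry at most* $\theta\ge0$ if
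$$-\langle v,d\rangle\,\langle u,y\rangle\le\theta$$
for all unit vectors $y,d$ and all $v\in J(y)$, $u\in J(d)$.

Think of $y$ as the direction of $x_t-x_*$ and of $u$ as the normalized gradient. The factor $-\langle v,d\rangle$ is the speed at which a step along $-d$ increases the distance. The factor $\langle u,y\rangle$ limits the current gap. Every norm admits $\theta=1$, and a Euclidean norm admits $\theta=0$.

**Lemma 4.3.** For $1\le p\le\infty$, the norms $\ell_p$ and $S_p$ have asymmetry at most $M_p^2$.

The constant $M_p$ is known in Banach space theory as the numerical radius of a rotation by a right angle in real $\ell_p^2$ (Martín & Merí, 2009).

**Lemma 4.4.** Let the asymmetry be at most $\theta$. If $\|d\|=1$, $u\in J(d)$ and $0\le\alpha<\langle u,y\rangle$, then
$$\|y-\alpha d\|\le\|y\|\Big(1-\frac{\alpha}{\langle u,y\rangle}\Big)^{-\theta}.$$

We apply Lemma 4.1 twice, at $x_t$ and at $x_*$, and combine it with Lemma 4.4. The result replaces the monotonicity of the distance.

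**Corollary 4.5.** Let Assumption 3.1 hold, let the asymmetry be at most $\theta$, and put $\eta_t:=1-\nu_t/2$. Algorithm 1 satisfies
$$\Delta_{t+1}\le\Delta_t-\frac{\nu_t}2\,\psi(\|\nabla f(x_t)\|_*).$$
If $\Delta_{t+1}>0$, it also satisfies
$$R_{t+1}\le R_t\Big(\frac{\Delta_t}{\Delta_{t+1}}\Big)^{\theta/\eta_t}.$$

## 5 Convergence Theory

In Theorems 5.1 and 5.2, Assumptions 3.1 and 3.2 hold, the asymmetry is at most $\theta$, $\Delta>0$, and $\bar L:=\ell(2\Delta/R)$.

**Theorem 5.1.** With $\nu_t\equiv\nu$, Algorithm 1 guarantees
$$\Delta_T\le\Delta\Big(1+\frac{\nu\Delta T}{2\bar LR^2}\Big)^{-1/\beta_\nu},\qquad\beta_\nu:=1+\frac{4\theta}{2-\nu}.$$

Smaller steps improve the exponent but slow the method down. Most iterations are spent near the final accuracy, while the distance can grow at every scale. It therefore pays to damp the early steps more than the late ones.

**Theorem 5.2.** With the linear warm-up $\nu_t=(t+1)/T$ for $t<T$, Algorithm 1 guarantees
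$$\Delta_T\le\Delta\Big(\frac{30\,\bar LR^2}{\Delta T}\Big)^{1/(1+2\theta)}.$$
Thus $x_T$ is an $\varepsilon$-solution whenever $T\ge30\,\frac{\bar LR^2}{\varepsilon}\big(\frac\Delta\varepsilon\big)^{2\theta}$.

The method needs neither $R$, $\Delta$ nor $\theta$.

### 5.1 $L$-smoothness

Here $\Delta\le LR^2/2$, so Theorem 5.2 gives $\Delta_T=O\big(LR^2T^{-1/(1+2M_p^2)}\big)$ in $\ell_p$ and $S_p$. Conjugate exponents have the same $M_p$.

| $p$ | $2$ | $4/3$ and $4$ | $6/5$ and $6$ | $1$ and $\infty$ |
|---|---|---|---|---|
| $M_p^2$ | $0$ | $1/8$ | $1/4$ | $1$ |
| rate | $T^{-1}$ | $T^{-4/5}$ | $T^{-2/3}$ | $T^{-1/3}$ |

For $1<p\le2$, no warm-up is needed.

**Theorem 5.3.** Let $1<p\le2$, and let $f$ satisfy Assumption 3.1 with $\ell\equiv L$ in $\ell_p$ or $S_p$. Then (1) with $\gamma_t=(p-1)/L$ gives $\Delta_T\le\varepsilon$ whenever
$$T\ge\frac{4}{p-1}\cdot\frac{LR^2}{\varepsilon}\Big(\frac\Delta\varepsilon\Big)^{2M_p^2}.$$

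### 5.2 $(L_0,L_1)$-smoothness

For $\ell(s)=L_0+L_1s$, Algorithm 1 is a clipped form of SD. By Theorem 5.2, it needs at most
$$\Big\lceil30\,\frac{L_0R^2+2L_1R\Delta}{\varepsilon}\Big(\frac\Delta\varepsilon\Big)^{2M_p^2}\Big\rceil$$
iterations in $\ell_p$ and $S_p$.

## 6 Lower Bound

A *step rule* chooses $\gamma_t$ and the maximizer $d_t$ in (1) as deterministic functions of $t$ and $\nabla f(x_0),\dots,\nabla f(x_t)$. It may know $L,R,\Delta,\varepsilon$ and the horizon.

**Theorem 6.1.** Let $p\in[1,\infty]$, $p\ne2$, and $\bar\nu\ge1$. There is $c=c(p,\bar\nu)>0$ with the following property. Let $L,R>0$, $0<\Delta\le LR^2$ and $0<\varepsilon\le c\Delta$, and fix a step rule with $0\le\gamma_t\le\bar\nu/L$.

Then there are a starting point $x_0$ and a convex $L$-smooth function on $\ell_p^n$, with $n=O(1+\log^3(\Delta/\varepsilon))$, such that $\|x_0-x_*\|=R$, $f(x_0)-f^*\le\Delta$, and
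$$f(x_t)-f^*>\varepsilon\qquad\text{for all }t\le c\,\frac{LR^2}{\varepsilon}\Big(\frac\Delta\varepsilon\Big)^{2M_p^2}.$$
The same holds for $n\times n$ matrices with the norm $S_p$.

Taking $\Delta=LR^2/2$ and using Theorem 5.2, we answer the question of Section 1.

**Corollary 6.2.** Let $p\ne2$. Among step rules with $\gamma_t\le\bar\nu/L$, the best dimension-free worst-case error after $T$ steps on $L$-smooth convex functions in $\ell_p$ or $S_p$ is $\Theta\big(LR^2T^{-1/(1+2M_p^2)}\big)$.

An $\ell(0)$-smooth function is $\ell$-smooth, and $\gamma(G)\le1/\ell(0)$. So the power of $\varepsilon$ in Theorem 5.2 is also exact for Algorithm 1 for every $\ell$ covered there.

The proof of Theorem 6.1 uses a polygonal path along which Lemma 4.4 is almost an equality. Each coordinate first grows and later shrinks. We call a unit vector $d$ *exposed* if it is the unique maximizer of some linear functional on the unit ball.

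**Lemma 6.3.** Let $p\ne2$. There are constants $\kappa,\lambda,\tau,k_0>0$ with $\kappa/\lambda=M_p^2$, and an increasing sequence $r_k$, all depending only on $p$, with the following properties. Put
$$h_k:=(k+k_0)^{-2/3},\qquad\Gamma_k:=\prod_{j<k}(1-\lambda h_j).$$
Then $\lambda h_0\le1/2$, $r_0=1$ and $r_{k+1}/r_k=1+\kappa h_k+O(h_k^2)$.

Moreover, for every $K\ge1$ the space $\ell_p^{K+2}$ contains points $z_0,\dots,z_{K+1}$ with $\|z_0\|=1$, exposed unit vectors $d_0,\dots,d_K$, and functionals $\hat g_0,\dots,\hat g_K$ such that, for $0\le k\le K$,

(a) $z_{k+1}=z_k-\tau h_kr_k\,d_k$;

(b) $\langle\hat g_k,d_k\rangle=\|\hat g_k\|_*=\lambda\Gamma_k/(\tau r_k)$;

(c) $\langle\hat g_k,z_k\rangle=\Gamma_k$, and $\langle\hat g_k,z_i\rangle\le\Gamma_i$ for $k<i\le K+1$.

Property (b) says that the path follows the steepest descent directions of the $\hat g_k$. Property (c) is what makes these functionals compatible with convexity. We then smooth a maximum of affine functions and fix their offsets while the method runs, in the style of resisting oracles (Nemirovski & Yudin, 1983; Guzmán & Nemirovski, 2015).

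## 7 Conclusion and Future Work

The optimal rate of SD with bounded step sizes in $\ell_p$ and $S_p$ is governed by the single constant $M_p$. Three points are not settled here.

- For the undamped step $1/L$, we only place the exponent of $1/\varepsilon$ between $1+2M_p^2$ and $1+4M_p^2$.
- Under $\ell$-smoothness, our upper and lower bounds differ by the factor $\ell(2\Delta/R)/\ell(0)$, which does not depend on $\varepsilon$.
- The lower bound concerns the iteration (1). It does not cover unbounded step sizes, momentum or weight decay.

## A Proof of Lemma 4.1

Let $q(s):=\int_0^s dv/\ell(G+v)$. This function is increasing and concave, and $q(G)=G\gamma(G)$. Write $y=x+sd$ with $\|d\|=1$ and $s\le q(G)$, and define
$$V(r):=\int_0^r\ell(\|\nabla f(x+r'd)\|_*)\,dr'.$$
Assumption 3.1 gives $\|\nabla f(x+rd)-\nabla f(x)\|_*\le V(r)$. Hence $V'\le\ell(G+V)$, that is, $\frac{d}{dr}q(V(r))\le1$.

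For $r\le s$ we get $q(V(r))\le r\le q(G)$, so $V(r)\le G$. By concavity, $q(V(r))\ge\gamma(G)V(r)$. Therefore $V(r)\le r/\gamma(G)$, and integrating over $r\in[0,s]$ proves the lemma. ∎

## B Proof of Lemma 4.3

For $p\in\{1,\infty\}$ the claim is the trivial bound $\theta=1$. Let $1<p<\infty$. By homogeneity and the definition of $M_p$,
$$|a^{p-1}b-b^{p-1}a|\le M_p(a^p+b^p)\qquad(a,b\ge0).\tag{2}$$

In $\ell_p$ we have $u_i=\operatorname{sign}(d_i)|d_i|^{p-1}$ and $v_i=\operatorname{sign}(y_i)|y_i|^{p-1}$. The terms $u_iy_i$ and $v_id_i$ have the same sign, so (2) gives
$$|\langle u,y\rangle-\langle v,d\rangle|\le M_p\sum_i(|d_i|^p+|y_i|^p)=2M_p.$$

In $S_p$, take singular value decompositions $y=\sum_iy_i\,a_ib_i^\top$ and $d=\sum_jd_j\,e_jf_j^\top$. Then $v=\sum_iy_i^{p-1}a_ib_i^\top$ and $u=\sum_jd_j^{p-1}e_jf_j^\top$. By Cauchy–Schwarz, the numbers $P_{ij}:=|\langle a_i,e_j\rangle\langle b_i,f_j\rangle|$ have row and column sums at most one. Thus
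$$|\langle u,y\rangle-\langle v,d\rangle|\le\sum_{i,j}P_{ij}\,|d_j^{p-1}y_i-y_i^{p-1}d_j|\le2M_p.$$

In both cases, $-\langle v,d\rangle\langle u,y\rangle\le\frac14(\langle u,y\rangle-\langle v,d\rangle)^2\le M_p^2$. ∎

## C Proofs of Lemma 4.4 and Corollary 4.5

*Lemma 4.4.* Put $\sigma:=\langle u,y\rangle$ and $N(s):=\|y-sd\|$. On $[0,\alpha]$ the function $N$ is Lipschitz, and $N(s)\ge\langle u,y-sd\rangle=\sigma-s>0$. For almost every $s$ we have $N'(s)=-\langle v,d\rangle$ with $v\in J(y-sd)$. Definition 4.2, applied to $(y-sd)/N(s)$ and $d$, gives
$$\frac{N'(s)}{N(s)}\le\frac{\theta}{\sigma-s}.$$
Integration over $[0,\alpha]$ proves the lemma. ∎

*Corollary 4.5.* Let $g:=\nabla f(x_t)$ and $G:=\|g\|_*$. The case $G=0$ is trivial. Otherwise, put $A:=G\gamma(G)$. The step has length $\alpha:=\nu_tA$. Lemma 4.1 at $x_t$ gives
$$\Delta_{t+1}\le\Delta_t-\eta_t\alpha G.\tag{3}$$
Since $\eta_t\ge1/2$ and $\gamma(G)\ge1/\ell(2G)$, the first claim follows.

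Convexity and Lemma 4.1 at $x_*$ give
$$f(x_t)+\langle g,x_*-x_t\rangle+AG\le f(x_*+Ad_t)\le f^*+AG/2.$$
Hence
$$\langle g,x_t-x_*\rangle\ge\Delta_t+AG/2.\tag{4}$$

Suppose $\Delta_{t+1}>0$, and put $a:=\alpha G/\Delta_t$. By (3), $a<2$. By (4), $\sigma:=\langle g/G,x_t-x_*\rangle\ge(1+a/2)\Delta_t/G$. Therefore
$$1-\frac\alpha\sigma\ge\frac{1-a/2}{1+a/2}\ge\Big(1-\frac a2\Big)^2\ge(1-\eta_ta)^{1/\eta_t}\ge\Big(\frac{\Delta_{t+1}}{\Delta_t}\Big)^{1/\eta_t}.$$
The third inequality is Bernoulli's, since $2\eta_t\ge1$, and the fourth is (3). Lemma 4.4 with $u=g/G$ gives the second claim. ∎

## D Proofs of Theorems 5.1 and 5.2

The gaps are non-increasing, so we may assume $\Delta_T>0$. Define
$$\tilde R_t:=R\prod_{i<t}(\Delta_i/\Delta_{i+1})^{\theta/\eta_i},\qquad\Psi_t:=\tilde R_t^2/\Delta_t.$$
Corollary 4.5 gives $R_t\le\tilde R_t$. By convexity, $\|\nabla f(x_t)\|_*\ge\Delta_t/\tilde R_t$. Also, $\Delta_t/\tilde R_t\le\Delta/R$. Assumption 3.2 now yields
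$$\Delta_t-\Delta_{t+1}\ge\frac{\nu_t}{2}\psi(\Delta_t/\tilde R_t)\ge\frac{\nu_t\Delta_t}{2\bar L\Psi_t}.$$
Consequently,
$$\log\frac{\Psi_{t+1}}{\Psi_t}=\Big(1+\frac{2\theta}{\eta_t}\Big)\log\frac{\Delta_t}{\Delta_{t+1}}\ge\frac{\nu_t}{2\bar L\Psi_t}.\tag{5}$$
This implies $\Psi_{t+1}\ge\Psi_t+\nu_t/(2\bar L)$. With $s_t:=\sum_{i<t}\nu_i$ and $\chi:=\Delta/(2\bar LR^2)$, we obtain
$$\Lambda_t:=\log(\Psi_t/\Psi_0)\ge\underline\Lambda_t:=\log(1+\chi s_t).$$
For constant $\nu$, (5) gives $\Lambda_T=\beta_\nu\log(\Delta/\Delta_T)$. This proves Theorem 5.1.

Now let $\nu_t=(t+1)/T$, so that $s_t=t(t+1)/(2T)$, and put $\beta:=1+2\theta$. The weights $\omega_t:=(1+2\theta/\eta_t)^{-1}$ are non-increasing and satisfy $\omega_t\ge\eta_t/\beta$. Since $\Lambda_t\ge\underline\Lambda_t$ with equality at $t=0$, summation by parts gives
$$\log\frac\Delta{\Delta_T}=\sum_{t<T}\omega_t(\Lambda_{t+1}-\Lambda_t)\ge\sum_{t<T}\omega_t(\underline\Lambda_{t+1}-\underline\Lambda_t)\ge\frac1\beta\Big(\underline\Lambda_T-\frac12\sum_{t<T}\nu_t(\underline\Lambda_{t+1}-\underline\Lambda_t)\Big).$$

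We claim that each term of the last sum is at most $4/T$. For $t\ge1$, the term is at most $\nu_t^2/s_t=2(t+1)/(tT)$. For $t=0$, it is at most $\chi/T^2$. Here $\chi\le1$, because one undamped step from $x_0$ shows that $\Delta\ge\psi(\Delta/R)/2$.

Thus $\beta\log(\Delta/\Delta_T)\ge\log(\chi T/2)-2$. Since $4e^2<30$, Theorem 5.2 follows. ∎

## E Proof of Theorem 5.3

We use two standard facts. First, $\frac12\|\cdot\|_*^2$ is $\frac1{p-1}$-smooth for the dual of $\ell_p$ or $S_p$ when $1<p\le2$ (Ball et al., 1994). Second, an $L$-smooth convex function satisfies
$$f(x)\ge f(y)+\langle\nabla f(y),x-y\rangle+\tfrac1{2L}\|\nabla f(x)-\nabla f(y)\|_*^2\tag{6}$$
in any norm (Nesterov, 2018, Theorem 2.1.5).

Write $g_t:=\nabla f(x_t)$, $G_t:=\|g_t\|_*$, $\gamma:=(p-1)/L$ and $\theta:=M_p^2$. The gradient of $\frac12\|\cdot\|_*^2$ at $g_t$ is $G_td_t$, so the first fact gives
$$\langle g_{t+1},G_td_t\rangle\ge\tfrac12(G_t^2+G_{t+1}^2)-\tfrac1{2(p-1)}\|g_{t+1}-g_t\|_*^2.$$
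By (6) with $x=x_t$ and $y=x_{t+1}$, we get $\Delta_t-\Delta_{t+1}\ge\frac\gamma2(G_t^2+G_{t+1}^2)$. So $D_t:=\Delta_t+\frac\gamma2G_t^2$ satisfies
$$D_{t+1}\le D_t-\gamma G_t^2.$$
Inequality (6) for the pair $x_t,x_*$, in both orders, gives $\langle g_t,x_t-x_*\rangle\ge D_t$ and $D_0\le2\Delta$.

Assume $D_T>0$. Lemma 4.4 yields $R_{t+1}\le R_t(D_t/D_{t+1})^\theta$. Hence $R_t\le\tilde R_t:=R(D_0/D_t)^\theta$ and $G_t\ge D_t/\tilde R_t$. As in (5), the quantity $\Psi_t:=\tilde R_t^2/D_t$ satisfies $\Psi_{t+1}\ge\Psi_t+\gamma$. Therefore
$$\Delta_T^{1+2\theta}\le D_T^{1+2\theta}\le\frac{R^2(2\Delta)^{2\theta}}{\gamma T}.$$
Since $2^{2\theta}\le4$, the theorem follows. ∎

## F Proof of Lemma 6.3

Coordinates are numbered $n=0,\dots,K+1$.

### F.1 The cases $p=1$ and $p=\infty$

Take $\kappa=\lambda=\tau=1$, $k_0=3$ and $r_k=\prod_{j<k}(1+h_j)$. Let $\sigma_k$ be the vector with entries $+1$ for $n\le k$ and $-1$ for $n>k$.

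- For $p=\infty$, put $z_0=(1,\dots,1)$, $d_k=\sigma_k$ and $\hat g_k=(\Gamma_k/r_k)\,e_k$.
- For $p=1$, put $z_0=e_0$, $d_k=-e_{k+1}$ and $\hat g_k=(\Gamma_k/r_k)\,\sigma_k$.

Define $z_k$ by (a). In both cases $d_k$ is exposed, (b) holds, and $\langle\hat g_k,z_k\rangle=\Gamma_k$. For $i\ge k$ we have $\langle\hat g_k,d_i\rangle=\Gamma_k/r_k\ge\Gamma_i/r_i$. So $\langle\hat g_k,z_i-z_{i+1}\rangle\ge\Gamma_i-\Gamma_{i+1}$, and summation gives (c).

### F.2 The case $1<p<\infty$

**Constants.** The function $m(s):=(s^{p-1}-s)/(1+s^p)$ tends to zero at $0$ and at $\infty$, and $m(1/s)=-m(s)$. So it attains its maximum $M_p>0$ at some $\tau\in(0,\infty)$, and $\tau^{p-2}>1$. Put
$$b:=\tau^2,\qquad\mu:=\tau^{-p},\qquad\kappa:=\frac{\tau^p-\tau^2}{1+\tau^p}=\frac{1-\mu b}{1+\mu},\qquad\lambda:=\frac{1+\tau^p}{\tau^{p-2}-1}.$$
Then $\kappa>0$, $\kappa/\lambda=M_p^2$, and $\lambda-b=(1+b)/(\tau^{p-2}-1)>0$.

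The equation $m'(\tau)=0$ can be written as
$$p(\tau^{p-2}-1)=(1+\tau^p)\big(\tau^{p-2}-(p-1)\big).$$
Its right-hand side is less than $(1+\tau^p)\tau^{p-2}$. Therefore
$$p(1-\kappa)=\frac{p(1+\tau^2)}{1+\tau^p}<\frac{\tau^{p-2}(1+\tau^2)}{\tau^{p-2}-1}=1+\lambda.\tag{7}$$

Define
$$\rho_k:=\frac{\mu(1-bh_k)^p+(1+h_k)^p}{1+\mu}=1+p\kappa h_k+O(h_k^2),\qquad r_k:=\prod_{j<k}\rho_j^{1/p}.$$
By (7), we can choose $k_0$ so large that $\lambda h_0\le1/2$ and, for all $k$,
$$1<\rho_k<(1+h_k)^p,\qquad\rho_k(1+h_k)^{1-p}\ge1-\lambda h_k.\tag{8}$$

**The path.** By (8), there is a unit vector $z_0$ with positive entries such that
$$\sum_{n>k}z_0(n)^p=\frac1{1+\mu}\prod_{j<k}\frac{\rho_j}{(1+h_j)^p}\qquad(0\le k\le K).$$
Define
$$z_{k+1}(n):=\begin{cases}(1-bh_k)\,z_k(n),&n\le k,\\(1+h_k)\,z_k(n),&n>k.\end{cases}$$
Then $Q_k:=\sum_{n>k}z_k(n)^p=r_k^p/(1+\mu)$. By induction on $k$, we also have $\|z_k\|=r_k$ and $\sum_{n\le k}z_k(n)^p=\mu Q_k$. It follows that
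$$\|z_k-z_{k+1}\|^p=h_k^p(\mu b^p+1)Q_k=(\tau h_kr_k)^p.$$
This defines the unit vector $d_k$ in (a). Every unit vector of $\ell_p$ is exposed.

**The functionals.** Put $u_k(n):=b^{p-1}z_k(n)^{p-1}$ for $n\le k$, and $u_k(n):=-z_k(n)^{p-1}$ for $n>k$. This is a positive multiple of the functional in $J(d_k)$, and
$$\langle u_k,z_k\rangle=(\tau^{p-2}-1)Q_k,\qquad\langle u_k,z_k-z_{k+1}\rangle=h_k(1+\tau^p)Q_k=\lambda h_k\langle u_k,z_k\rangle.$$
So $\hat g_k:=\Gamma_ku_k/\langle u_k,z_k\rangle$ satisfies (b) and the equality in (c).

Let $k\le i\le K$, and let $z_i^+$ be $z_i$ with the coordinates $n\le i$ set to zero. Then $z_{i+1}=(1-bh_i)z_i+(1+b)h_iz_i^+$. By (8),
$$-\langle u_k,z_i^+\rangle=Q_i\prod_{j=k}^{i-1}(1+h_j)^{1-p}=Q_k\prod_{j=k}^{i-1}\rho_j(1+h_j)^{1-p}\ge Q_k\frac{\Gamma_i}{\Gamma_k}.$$
Hence
$$\langle\hat g_k,z_{i+1}\rangle\le(1-bh_i)\langle\hat g_k,z_i\rangle-(\lambda-b)h_i\Gamma_i.$$
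If $\langle\hat g_k,z_i\rangle\le\Gamma_i$, the right-hand side is at most $\Gamma_{i+1}$. Induction on $i$ proves (c). ∎

## G Proof of Theorem 6.1

Constants in this proof depend only on $p$ and $\bar\nu$. Until Step 6 we take $R=1$ and assume $L\ge L_*$, where $L_*\ge1$ is a large constant. Put $\bar\gamma:=\bar\nu/L$ and $\beta:=1+2M_p^2$. Fix $K\ge1$ and take the objects of Lemma 6.3. The symbols $d_k$ below refer to the directions of that lemma.

Let $H_k:=\sum_{j<k}h_j$, so $H_k\simeq k^{1/3}$ for $k\ge1$. Since $\sum h_k^2<\infty$, we have $r_k\simeq e^{\kappa H_k}$ and $\Gamma_k\simeq e^{-\lambda H_k}$.

### Step 1. Affine pieces with margins

For all $k\ge0$, define
$$\pi_k:=1+\frac1{k+1},\qquad\alpha_k:=\tau h_kr_k,\qquad G_k:=\frac{\pi_k\lambda\Gamma_k}{\tau r_k},$$
$$\varphi_k:=\sum_{l\ge k}\pi_l(\Gamma_l-\Gamma_{l+1}),\qquad m_k:=\tfrac12(\pi_k-\pi_{k+1})(\Gamma_{k+1}-\Gamma_{k+2}).$$
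The sequences $G_k$ and $m_k$ decrease. Also, $m_k\le\Gamma_k\le\varphi_k\le2$ and $\varphi_k-\varphi_{k+1}=\alpha_kG_k$.

For $k\le K$, put $g_k:=\pi_k\hat g_k$ and $a_k(x):=\varphi_k+\langle g_k,x-z_k\rangle$. Then $\|g_k\|_*=G_k$, $a_k(z_k)=\varphi_k$ and $a_k(z_{k+1})=\varphi_{k+1}$.

For $i\ge j+2$, property (c) gives
$$\varphi_i-a_j(z_i)\ge\sum_{l=j}^{i-1}(\pi_j-\pi_l)(\Gamma_l-\Gamma_{l+1})\ge2m_j.$$
In the same way, $-a_j(0)=\pi_j\Gamma_j-\varphi_j\ge2m_j$. For $i<j$,
$$\varphi_i-a_j(z_i)=\sum_{l=i}^{j-1}\alpha_l\big(G_l-\langle g_j,d_l\rangle\big)\ge\alpha_i(G_i-G_{i+1})\ge2m_i.$$

Now replace $g_k$ by $(1-\zeta)g_k+\zeta G_ku'_k$, where $u'_k$ is a unit functional exposing $d_k$, and redefine $a_k$ accordingly. This makes $d_k$ the unique steepest direction of $g_k$. It leaves $\|g_k\|_*$, $a_k(z_k)$ and $a_k(z_{k+1})$ unchanged. For small $\zeta>0$, the finitely many inequalities above give
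$$a_j(z_i)\le\varphi_i-m_{\min\{i,j\}}\quad(i\ne j,j+1),\qquad a_j(0)\le-m_j.\tag{9}$$
The function $a_k-a_{k+1}$ vanishes at $z_{k+1}$. So (9) at $z_{k+2}$ implies
$$\langle g_k-g_{k+1},d_{k+1}\rangle\ge m_k/\alpha_{k+1}\qquad(k<K).\tag{10}$$

### Step 2. Smoothing

Let $\Phi$ be the function with $\Phi''(s)=\max\{1-|s|,0\}$ and $\Phi(s)=0$ for $s\le-1$. Then $\Phi(s)=s$ for $s\ge1$. Put
$$w_k:=\frac{8(k+1)^2G_k^2}{L},\qquad S_k(a,b):=b+w_k\Phi\Big(\frac{a-b}{w_k}\Big).$$
The function $S_k$ is convex, $C^2$, and non-decreasing in both arguments. It lies between $\max\{a,b\}$ and $\max\{a,b\}+w_k$. When $|a-b|\ge w_k$, it agrees with $\max\{a,b\}$ in value and gradient.

Given offsets $o_0,\dots,o_K$ with $o_K=0$, put $\tilde a_k:=a_k+o_k$ and
$$F_{K+1}:=0,\qquad F_k:=S_k(\tilde a_k,F_{k+1}),\qquad f:=F_0.$$
Then $f$ is convex, $C^2$ and nonnegative. The gradient $\nabla F_{k+1}$ lies in the convex hull of $0,g_{k+1},\dots,g_K$. Hence $\|\nabla^2F_k\|\le\|\nabla^2F_{k+1}\|+4G_k^2/w_k$, and
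$$\|\nabla^2f\|\le\sum_{k\ge0}\frac{L}{2(k+1)^2}\le L.$$

We will bound the errors by
$$E:=\sum_{k\ge0}\Big(2\bar\gamma G_k+\frac{2w_k\alpha_{k+1}}{m_k}\Big),\qquad \epsilon_k:=\sum_{j\ge k}(w_j+2G_jE).$$
We have $G_k\simeq e^{-(\kappa+\lambda)H_k}$, $\alpha_{k+1}\le Ce^{\kappa H_k}$ and $m_k\ge c(k+1)^{-3}e^{-\lambda H_k}$. Also, $e^{\kappa H_k}$ grows faster than every power of $k$. So $E\le C/L$ and $\epsilon_k\le(C/L)\,e^{-(\lambda+\kappa/2)H_k}$. We fix $L_*$, independently of $K$, so large that
$$\epsilon_k\le m_{k+1}/10\qquad\text{for all }k.\tag{11}$$

### Step 3. The run and the offsets

Let $N:=\sum_{k<K}\alpha_k/(\bar\gamma G_k)$. Modify the step rule so that $\gamma_t=\bar\gamma$ for $t\ge N$. This does not change the iterates with $t<N$.

We feed the rule gradients in phases $k=0,\dots,K-1$. Phase $k$ starts at an iterate $y_k$, where $y_0=x_0=z_0$, and has two parts.

*Straight part.* Answer $g_k$. The iterates have the form $y_k-sd_k$. Let $y'_k$ be the first one with $s\ge\alpha_k$. Choose the difference $o_k-o_{k+1}$ so that
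$$(\tilde a_k-\tilde a_{k+1})(y'_k)=w_k.$$
The straight iterates are those before $y'_k$. There are at least $\alpha_k/(\bar\gamma G_k)$ of them.

*Turn.* Starting at $y'_k$, answer the gradient of $S_k(\tilde a_k,\tilde a_{k+1})$. It depends on the offsets only through $o_k-o_{k+1}$. Let $y_{k+1}$ be the first iterate with $\tilde a_k-\tilde a_{k+1}\le-w_k$. The turn iterates are those from $y'_k$ up to, but not including, $y_{k+1}$.

At a turn iterate, the answer is $g=g_{k+1}+s(g_k-g_{k+1})$ with $s\in(0,1]$. By (10), $G_{k+1}\le\|g\|_*\le G_k$. Let $d$ be any steepest direction of $g$. Adding the inequalities $\langle g,d-d_{k+1}\rangle\ge0$ and $\langle g_{k+1},d_{k+1}-d\rangle\ge0$, and using (10), we get
$$\langle g_k-g_{k+1},d\rangle\ge m_k/\alpha_{k+1}.$$
So a step of length $s'$ lowers $\tilde a_k-\tilde a_{k+1}$ by at least $s'm_k/\alpha_{k+1}$. The turn therefore ends, and its total length is at most $2w_k\alpha_{k+1}/m_k+\bar\gamma G_k$.

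The straight part overshoots $\alpha_k$ by at most $\bar\gamma G_k$. By induction on $k$:

- every straight iterate of phase $k$ is within distance $E$ of a point $z\in[z_k,z_{k+1}]$;
- every turn iterate of phase $k$ is within distance $E$ of $z=z_{k+1}$.

Applying the second statement to $y'_k$ gives $|o_k-o_{k+1}|\le w_k+2G_kE$. Since $o_K=0$, we obtain $|o_j|\le\epsilon_j$, and
$$|\tilde a_j(x)-a_j(z)|\le2\epsilon_j\qquad\text{whenever }\|x-z\|\le E.\tag{12}$$

### Step 4. The answers are the gradients of $f$

Let $x$ be an iterate of phase $k$, and let $z$ be its point from Step 3.

*Later pieces.* By (9), $a_j(z)\le a_k(z)-m_{k+1}$ for $j\ge k+2$. Also, $0\le a_k(z)-m_{k+1}$. Using (12) and the upper bound on $S_j$, we get
$$F_{k+2}(x)\le a_k(z)-m_{k+1}+3\epsilon_{k+2}.\tag{13}$$

Suppose that $x$ is a straight iterate. By (11)–(13), $F_{k+2}\le\tilde a_k-w_k-w_{k+1}$ at $x$. Moving along $-d_k$ lowers $\tilde a_k-\tilde a_{k+1}$, because $\langle g_k-g_{k+1},d_k\rangle\ge G_k-G_{k+1}>0$. Since $x$ precedes $y'_k$, we have $\tilde a_{k+1}\le\tilde a_k-w_k$ at $x$. By the monotonicity of $S_{k+1}$,
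$$F_{k+1}\le S_{k+1}(\tilde a_k-w_k,\ \tilde a_k-w_k-w_{k+1})=\tilde a_k-w_k.$$
Hence $F_k(x)=\tilde a_k(x)$ and $\nabla F_k(x)=g_k$.

Suppose that $x$ is a turn iterate. Then $a_k(z)=a_{k+1}(z)$, and (11)–(13) give $F_{k+2}\le\tilde a_{k+1}-w_{k+1}$ at $x$. So $F_{k+1}$ agrees with $\tilde a_{k+1}$ at $x$ in value and gradient. Thus $\nabla F_k(x)$ is the answer that was given.

*Earlier pieces.* It remains to show that $\tilde a_j(x)\le\tilde a_k(x)-w_j$ for all $j<k$. This implies that $f$ agrees with $F_k$ at $x$ in value and gradient.

If $j\le k-2$, or if $j=k-1$ and $x$ is a turn iterate, then (9) gives $a_j(z)\le a_k(z)-m_j$. By (11) and (12),
$$\tilde a_j(x)\le\tilde a_k(x)-m_j+4\epsilon_j\le\tilde a_k(x)-w_j.$$
If $j=k-1$ and $x$ is a straight iterate, the inequality holds at $y_k$ by the definition of $y_k$. By (10), it is preserved when moving along $-d_k$.

So the iterates constructed in Step 3 are the iterates of (1) on $f$.

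### Step 5. The gap and the number of iterations

By (9) and (11), $\tilde a_j(0)\le-m_j+\epsilon_j\le-w_j$ for all $j$. Hence $f(0)=0$, and $x_*=0$ is a minimizer at distance $1$ from $x_0$. Moreover, $f(x_0)=\tilde a_0(z_0)\le3$.

Every iterate $x$ of a phase $k<K$ satisfies
$$f(x)\ge\tilde a_k(x)\ge\varphi_{k+1}-2\epsilon_k\ge\Gamma_K/2.$$
All iterates with $t<N$ belong to these phases. Since $2\kappa+\lambda=\beta\lambda$,
$$N\ge cL\sum_{k<K}h_ke^{\beta\lambda H_k}\ge c'Le^{\beta\lambda H_K}\ge c''L\,\Gamma_K^{-\beta}.$$

Given $\varepsilon<\Gamma_1/2$, choose the largest $K$ with $\Gamma_K>2\varepsilon$. Then $\Gamma_K\le4\varepsilon$ and $K=O(1+\log^3(1/\varepsilon))$. We conclude that $f(x_t)-f^*>\varepsilon$ for all $t\le cL\varepsilon^{-\beta}$.

### Step 6. Scaling and matrices

For general parameters, put $s:=\Delta/(3L_*)$. Let $\tilde f$ be the instance above, built for the rescaled step rule, with smoothness $\tilde L:=LR^2/s\ge L_*$ and accuracy $\varepsilon/s$. Define $f(x):=s\tilde f(x/R)$ and $x_0:=Rz_0$. This function is $L$-smooth and has initial gap at most $\Delta$. Its gap stays above $\varepsilon$ for
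$$t\le c\tilde L\Big(\frac s\varepsilon\Big)^\beta\simeq\frac{LR^2}{\varepsilon}\Big(\frac\Delta\varepsilon\Big)^{2M_p^2}.$$

For $S_p$, use the function $X\mapsto f(\operatorname{diag}X)$ and start from the diagonal matrix with diagonal $x_0$. Since $\|\operatorname{diag}X\|_p\le\|X\|_{S_p}$, this function is $L$-smooth. Its gradient is a diagonal matrix whose dual norm equals that of $\nabla f$. The diagonal of any steepest direction is then a steepest direction for $\nabla f$ in $\ell_p$. So the diagonals of the iterates follow (1) on $f$ under a step rule with the same bound, and the vector result applies. ∎
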